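\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf e_3}

\title[A short proof for a 3D coupled model with boundary noise]
{A short proof of small-data well-posedness for a 3D temperature-velocity
model with Dirichlet boundary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
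Del Sarto and Lenzi proved that the three-dimensional Boussinesq system with
small initial data, and with Dirichlet boundary noise of intensity
$\sqrt\eps$ in the temperature, is well posed up to a stopping time which
equals a prescribed $T$ with probability at least $1-C\eps$. We give a short
proof of their theorem, for a range of parameters containing theirs. It
consists of one contraction argument in the Hilbert scales of the Laplace and
Stokes operators. A single estimate, obtained from H\"older's inequality and
interpolation, controls both non-linear terms. Maximal regularity,
multiplication theorems in fractional Sobolev spaces and the factorisation
method are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a time $T>0$ and a bounded smooth domain $\cD\subset\mathbb R^3$. For
$\eps>0$, we are concerned with the Boussinesq system
\begin{equation}\label{eq:system}
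\left\{
\begin{aligned}
\partial_tu^\eps+u^\eps\cdot\nabla u^\eps+\nabla\pi^\eps-\Delta u^\eps
   &=-\theta^\eps\ve &&\text{in }\cD\times(0,T),\\
\operatorname{div}u^\eps&=0 &&\text{in }\cD\times(0,T),\\
\partial_t\theta^\eps+u^\eps\cdot\nabla\theta^\eps-\Delta\theta^\eps
   &=0 &&\text{in }\cD\times(0,T),\\
u^\eps=0,\qquad\theta^\eps&=\sqrt\eps\,\frac{dW}{dt}
   &&\text{on }\partial\cD\times(0,T),\\
(u^\eps,\theta^\eps)|_{t=0}&=(u_0,\theta_0).
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $u^\eps$, the temperature $\theta^\eps$ and the
pressure $\pi^\eps$. The vector $\ve$ is the vertical unit vector, and $W$ is
a Wiener process on the boundary. Such noise, whose study goes back to
Da Prato and Zabczyk \cite{DZ93}, places the temperature in Sobolev spaces of
order below $-\frac12$. The difficulty is to transport so rough a field by a
velocity which it also drives.

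Del Sarto and Lenzi \cite[Theorem 2.8]{DL} showed that, for small data,
\eqref{eq:system} has a unique mild solution up to a stopping time
$\tau^\eps$, with $\mathbb P(\tau^\eps=T)\ge1-C\eps$. Their proof, the only
one we know of, contains three fixed point arguments. The first solves for the
temperature minus the stochastic convolution in $W^{s,6/5}(\cD)$, using the
heat semigroup on $L^{6/5}$ and fractional multiplication theorems. The second
solves for the velocity, using the $\mathcal H^\infty$-calculus, maximal
$L^p$-regularity and the mixed derivative theorem. The third couples the two.

We prove the same theorem with one fixed point argument and without these
tools. Two observations make this possible. Firstly, if $u$ is a solenoidal
field of class $H^{\frac32-\delta_u}$ which vanishes on the boundary, then
$u\cdot\nabla$ loses just over $1+\delta_u$ derivatives on a whole interval of
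the Hilbert scale of the Dirichlet Laplacian. This interval contains both a
space suitable for the velocity and one containing the full temperature. One
estimate therefore handles all non-linear terms, and the temperature need not
be split. Secondly, at positive times every force acting on the fluid is
slightly smoother than the ambient space $H^{-\frac12-\delta_u}$ of the
theorem. The kernels in Duhamel's formula are then integrable, and Young's
inequality does the work of maximal regularity.

The general scheme is that of Fujita and Kato \cite{FK}, which Hishida
\cite{Hishida} applied to convection in bounded domains. For the deterministic
system, initial temperatures of negative order are treated by
Fern\'andez-Dalgo and Jarr\'in \cite{FJ} in $\dot H^{-a}(\mathbb R^3)$,
$0\le a\le\frac12$, and by Gaudin \cite{Gaudin} in critical Besov spaces on
rough domains with a Neumann condition. We remove the linear buoyancy term by
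inserting one equation into the other, as in Brandolese and He \cite{BH} and
in \cite{Gaudin}. Our transport estimate is a variant, with a transported
field of negative order, of the classical ones in \cite{GM} and
\cite[Chapter 6]{CF}. Bounding a stochastic convolution by a H\"older norm of
the noise is also a known device, see \cite{GLT,SS}. From \cite{DL} we keep
the mild formulation, the definition of the transport term by duality, and the
idea of stopping when the stochastic convolution becomes large. No result of
\cite{DL} is used.

\section{Preliminaries and main results}

This section fixes the setting, states the three propositions which make up
the proof, and then states the theorem.

\subsection{Notations and functional setting}

Let $(\beta_k)_k$ be independent Brownian motions on a probability space
$(\Omega,\mathcal F,\mathbb P)$ with a complete filtration
$(\mathcal F_t)_t$. The noise is $W_t=\sum_k\lambda_k\beta_k(t)e_k$, where
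$\lambda_k\ge0$ and $(e_k)_k$ is an orthonormal basis of $L^2(\partial\cD)$.
We write $\mathbf E$ for expectation and
$D\colon L^2(\partial\cD)\to L^2(\cD)$ for harmonic extension.

Let $L=-\Delta$ be the Dirichlet Laplacian on $L^2(\cD)$, $P$ the Helmholtz
projection onto $L^2_\sigma(\cD)$, and $A=-P\Delta$ the Stokes operator with
no-slip condition. Each $\Lambda\in\{L,A\}$ has an orthonormal basis of
eigenfunctions $\phi_j$, smooth on $\overline\cD$, with eigenvalues
$0<\mu_j\to\infty$. For $a\in\mathbb R$ and a finite sum
$x=\sum_jx_j\phi_j$, put
\[
|x|_a^2=\sum_j\mu_j^a|x_j|^2 .
\]
The completion is denoted by $\HH^a$ if $\Lambda=L$ and by $\VV^a$ if
$\Lambda=A$. Spaces of opposite orders are dual to each other. We use the
classical relations \cite{LM,FM}
\begin{gather*}
\HH^a\hookrightarrow H^a(\cD)\quad(a\ge0),\qquad
\VV^a=(\HH^a)^3\cap L^2_\sigma(\cD)\quad(0\le a\le2),\\
\HH^a=H^a_0(\cD),\quad \HH^{-a}=H^{-a}(\cD)\quad(\tfrac12<a<\tfrac32),
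\end{gather*}
the equalities holding with equivalent norms. By duality, $P$ is bounded from
$(\HH^{-a})^3$ to $\VV^{-a}$ for $0\le a\le2$. Since $y^ce^{-y}\le1$ for
$y>0$ and $0\le c\le1$,
\begin{equation}\label{eq:smooth}
|e^{-t\Lambda}x|_{a+b}\le t^{-b/2}|x|_a,
\qquad t>0,\quad a\in\mathbb R,\quad 0\le b\le2 .
\end{equation}
The Duhamel operator is
$G_\Lambda f(t)=\int_0^te^{-(t-r)\Lambda}f(r)\,dr$.

Throughout, $p\in(2,\infty)$, $p'=p/(p-1)$, and
\begin{equation}\label{eq:param}
0<\delta_\theta\le\delta_u,\qquad \delta_\theta+\delta_u\le1-\frac2p .
\end{equation}
We set
\[
\kappa=\frac{\delta_\theta}4,\qquad
\rho=\min\Bigl\{\frac12+\delta_u,\ \frac32-\delta_u\Bigr\},
\qquad\text{so that}\qquad \frac12+4\kappa\le\rho\le1 .
\]
The domain is fixed, and constants $C$ depend only on $\delta_\theta$,
$\delta_u$ and $T$. In particular, factors $T^{1/p}\le\max\{1,T\}$ are
absorbed into $C$.

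The spaces for the velocity and for its initial value are
\[
\EE_t=W^{1,p}(0,t;\VV^{-\frac12-\delta_u})\cap
      L^p(0,t;\VV^{\frac32-\delta_u}),\qquad
V_p=(\VV^{-\frac12-\delta_u},\VV^{\frac32-\delta_u})_{1-\frac1p,p}.
\]
The real interpolation norm is
$\|x\|_{V_p}=\|t^{-1}K(t,x)\|_{L^p(0,\infty)}$, where
\[
K(t,x)=\inf\bigl\{|x_0|_{-\frac12-\delta_u}+t|x_1|_{\frac32-\delta_u}:
x=x_0+x_1\bigr\}.
\]
These are the spaces $\EE^{\delta_u}_{t,p}$ and $V_p^{\delta_u}$ of
\cite{DL}. The weak Stokes operator used there is
$A\colon\VV^{\frac32-\delta_u}\to\VV^{-\frac12-\delta_u}$, because the two
are continuous and agree on eigenfunctions.

Finally, let $s\in(0,\frac12)$ with $s\ge|\delta_u-\frac12|=1-\rho$. Sobolev's
embedding and its dual give
\begin{equation}\label{eq:data}
W^{s,\frac65}(\cD)\hookrightarrow W^{1-\rho,\frac65}(\cD)
\hookrightarrow L^{\frac6{3+2\rho}}(\cD)\hookrightarrow\HH^{-\rho}.
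\end{equation}
With the usual double-integral norms, the first embedding has norm at most
$\max\{1,\operatorname{diam}\cD\}$. Hence the constant in \eqref{eq:data} can
be taken independent of $s$.

\subsection{Description of the approach}

Following \cite{DZ93}, the boundary condition enters through the stochastic
convolution
\[
Z^\eps_t=\sqrt\eps\int_0^tLe^{-(t-r)L}D\,dW_r .
\]
We make the same assumption on the noise as \cite{DL}, namely
\begin{equation}\label{eq:noise}
S:=\sum_k\lambda_k^2\,
\bigl\|L^{\frac14-\frac{\delta_\theta}4}De_k\bigr\|_{L^2(\cD)}^2<\infty .
\end{equation}
The It\^o integral is then defined in $\HH^{-2}$. The first proposition places
it $\kappa$ derivatives above $H^{-\frac12-\delta_\theta}(\cD)$.

\begin{proposition}\label{prop:noise}
Under \eqref{eq:noise}, $Z^\eps$ has an adapted version with continuous paths
in $\HH^{-\frac12-3\kappa}$, and
\[
\mathbf E\sup_{t\le T}|Z_t^\eps|^2_{-\frac12-3\kappa}
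\le C(\delta_\theta,T)\,\eps S .
\]
\end{proposition}

The second is our only non-linear estimate.

\begin{proposition}\label{prop:transport}
Let $-\rho\le b\le1$. The map $(u,f)\mapsto u\cdot\nabla f$ extends by
continuity from finite sums of eigenfunctions to
$\VV^{\frac32-\delta_u}\times\HH^b$, and
\[
|u\cdot\nabla f|_{b-1-\delta_u-\kappa}\le C\,|u|_{\frac32-\delta_u}|f|_b .
\]
The extension satisfies
$\langle u\cdot\nabla f,g\rangle=-\langle f,u\cdot\nabla g\rangle$ for every
eigenfunction $g$ of $L$.
\end{proposition}

We apply it with $b=-\rho$ to the temperature, and with $b=\frac12+2\kappa$ to
the components of the velocity. For a deterministic path $z$ standing for
$Z^\eps$, the mild form of \eqref{eq:system} is
\begin{equation}\label{eq:mild}
\left\{
\begin{aligned}
u(t)&=e^{-tA}u_0-G_AP(u\cdot\nabla u+\theta\ve)(t),\\
\theta(t)&=e^{-tL}\theta_0+z(t)-G_L(u\cdot\nabla\theta)(t).
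\end{aligned}
\right.
\end{equation}

\begin{proposition}\label{prop:det}
There are $d_0,M>0$, depending only on $\delta_\theta,\delta_u,T$, with the
following property. Let $u_0\in V_p$, $\theta_0\in\HH^{-\rho}$,
$z\in C([0,T];\HH^{-\frac12-3\kappa})$, and put
\[
d=\max\Bigl\{\|u_0\|_{V_p},\ |\theta_0|_{-\rho},\
\sup_{t\le T}|z(t)|_{-\frac12-3\kappa}\Bigr\}.
\]
\begin{enumerate}
\item[(i)] If $d\le d_0$, then \eqref{eq:mild} has a solution in
$\EE_T\times C([0,T];\HH^{-\rho})$ with
\[
\|u\|_{\EE_T}+\|\theta\|_{C([0,T];H^{-\frac12-\delta_u}(\cD))}\le Md .
\]
\item[(ii)] Whatever the size of $d$, and for every $t\in(0,T]$, there is at
most one solution on $[0,t]$ in $\EE_t\times C([0,t];\HH^{-\rho})$.
\end{enumerate}
\end{proposition}

\subsection{Main results}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:system} consists of a stopping time
$\tau\le T$ and a process $(u,\theta)$ whose paths almost surely lie in
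$\EE_\tau\times C([0,\tau];\HH^{-\rho})$ and satisfy \eqref{eq:mild} on
$[0,\tau]$ with $z=Z^\eps$. We require $(u,\theta)$ to be adapted in
$\VV^{-\frac12-\delta_u}\times H^{-\frac12-\delta_u}(\cD)$, and $u$ to be
progressively measurable in $\VV^{\frac32-\delta_u}$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:param} and \eqref{eq:noise}, and let $s\in(0,\frac12)$
satisfy $s\ge|\delta_u-\frac12|$. There are $\eta>0$ and $\widetilde M\ge2$,
depending only on $\delta_\theta,\delta_u,T$, such that for all data with
\[
\max\bigl\{\|\theta_0\|_{W^{s,6/5}(\cD)},\ \|u_0\|_{V_p}\bigr\}
\le\frac{\eta}{16\widetilde M}
\]
and all $\eps>0$, system \eqref{eq:system} has a solution
$(u^\eps,\theta^\eps,\tau^\eps)$ satisfying
\[
\|u^\eps\|_{\EE_{\tau^\eps}}\le\eta,\qquad
\|\theta^\eps\|_{C([0,\tau^\eps];H^{-\frac12-\delta_u}(\cD))}\le\eta
\qquad\mathbb P\text{-a.s.},
\]
and
\[
\mathbb P(\tau^\eps=T)\ge
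1-\frac{64\widetilde M^2\eps}{\eta^2}\,C(\delta_\theta,T)\,S .
\]
The solution is unique: any solution $(u,\theta,\tau)$ with the same data,
whatever its norm, coincides with it almost surely on
$[0,\tau\wedge\tau^\eps]$.
\end{theorem}

The next two remarks show that this statement contains
\cite[Theorem 2.8]{DL}.

\begin{remark}[The parameters]
In \cite{DL}, $p>4$, $s\in(0,\frac12)$, and there are auxiliary exponents
$\gamma>\frac14$ and $\lambda>\frac12-s$. The hypotheses include
\begin{gather*}
0<\delta_\theta<2\gamma-\tfrac12,\qquad
\delta_u\ge\max\{\delta_\theta,\tfrac12-s\},\\
\lambda+\delta_u<\min\bigl\{1,\tfrac p2(1-2\gamma-s)\bigr\}.
\end{gather*}
Hence $\frac12-s\le\delta_u<1-\lambda<\frac12+s$, which gives our condition on
$s$. Moreover
$1-2\gamma-s<\frac12-s-\delta_\theta<\lambda-\delta_\theta$, so
\[
\frac2p<\frac{\lambda-\delta_\theta}{\lambda+\delta_u}
=1-\frac{\delta_\theta+\delta_u}{\lambda+\delta_u}
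<1-\delta_\theta-\delta_u .
\]
Thus \eqref{eq:param} holds for every choice of parameters allowed in
\cite{DL}.
\end{remark}

\begin{remark}[The class of solutions]
Written for $\zeta=\theta-Z^\eps$, the equations \eqref{eq:mild} are those of
\cite[Definition 2.7]{DL}, where $\theta$ is asked to be continuous in
$H^{-\frac12-\delta_u}(\cD)$. If $\delta_u\le\frac12$, this space is
$\HH^{-\rho}$ and the two definitions agree. If $\delta_u>\frac12$, it is
larger than $\HH^{-\rho}$, so our existence statement is the stronger one. In
that case the orders $\frac32-\delta_u$ and $-\frac12-\delta_u$ have negative
sum, and further regularity is needed to give the transport term a meaning. In
\cite{DL} it is provided by $\zeta\in C([0,\tau];W^{s,6/5}(\cD))$. By
\eqref{eq:data}, our uniqueness statement covers all such solutions, and
Remark \ref{rem:class} enlarges the class further. The $W^{s,6/5}$-regularity
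of $\zeta$ is an intermediate result of \cite{DL} and not part of the main
theorem; we neither use nor reprove it. In both papers uniqueness concerns
$(u,\theta)$, since the stopping time can always be decreased.
\end{remark}

\subsection{Overview}
Section \ref{sec:linear} contains the proof of Proposition \ref{prop:noise}
and two linear lemmas. Proposition \ref{prop:transport} is proved in Section
\ref{sec:transport}, and Proposition \ref{prop:det} and Theorem
\ref{thm:main} in Section \ref{sec:coupled}.

\section{Linear problems}\label{sec:linear}

\subsection{Heat equation with Dirichlet boundary noise}

We estimate $Z^\eps$ one eigenfunction at a time.

\begin{proof}[Proof of Proposition \ref{prop:noise}]
Let $(\mu_j,\phi_j)$ be the eigenpairs of $L$. The $j$-th coefficient of
$Z^\eps_t$ is
\[
z_j(t)=\sqrt\eps\,\mu_j\int_0^te^{-\mu_j(t-r)}\,dw_j(r),\qquad
w_j=\sum_k\lambda_k\langle De_k,\phi_j\rangle\beta_k .
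\]
Here $w_j$ is a real Brownian motion with variance parameter
$q_j=\sum_k\lambda_k^2\langle De_k,\phi_j\rangle^2$, and
$\sum_j\mu_j^{\frac12-2\kappa}q_j=S$.

Let $h=\frac{1-\kappa}2$, and let $[\,\cdot\,]_h$ be the $h$-H\"older seminorm
on $[0,T]$. Since $h<\frac12$, a standard Brownian motion $\beta$ has
$c:=\mathbf E[\beta]_h^2<\infty$, see \cite[Theorem I.2.1]{RY}. By scaling,
$\mathbf E[w_j]_h^2=cq_j$. Integration by parts gives
\[
\int_0^te^{-\mu_j(t-r)}\,dw_j(r)
=e^{-\mu_jt}w_j(t)
+\mu_j\int_0^te^{-\mu_j(t-r)}\bigl(w_j(t)-w_j(r)\bigr)\,dr .
\]
The modulus of the right-hand side is at most
\[
[w_j]_h\bigl(t^he^{-\mu_jt}+\Gamma(1+h)\mu_j^{-h}\bigr)
\le2\mu_j^{-h}[w_j]_h .
\]
Hence $\mathbf E\sup_{t\le T}z_j(t)^2\le4c\,\eps\,\mu_j^{1+\kappa}q_j$, and
\[
\mathbf E\sum_j\mu_j^{-\frac12-3\kappa}\sup_{t\le T}z_j(t)^2\le4c\,\eps S .
\]
So the series $\sum_jz_j\phi_j$ of continuous adapted processes converges
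almost surely in $C([0,T];\HH^{-\frac12-3\kappa})$, and the claim holds with
$C(\delta_\theta,T)=4c$. On the exceptional null set we put $Z^\eps=0$.
\end{proof}

\subsection{Heat and Stokes equations with interior forcing}

Both lemmas below are consequences of \eqref{eq:smooth}.

\begin{lemma}\label{lem:duhamel}
For $a\in\mathbb R$ and $0<t\le T$,
\[
\|G_Af\|_{L^p(0,t;\VV^{a+2-\kappa})}
+\|G_Af\|_{C([0,t];\VV^{a+1+\delta_u+2\kappa})}
\le Ct^{\kappa/2}\|f\|_{L^p(0,t;\VV^a)} .
\]
The same holds for $G_L$ in the scale $(\HH^a)_a$.
\end{lemma}

\begin{proof}
For the first term, \eqref{eq:smooth} gives the kernel $r^{-1+\kappa/2}$,
whose integral over $(0,t)$ is $\frac2\kappa t^{\kappa/2}$, and we apply
Young's inequality. For the second, the kernel is $r^{-\nu}$ with
$\nu=\frac12(1+\delta_u+2\kappa)$. By \eqref{eq:param},
$\frac1{p'}-\nu\ge\kappa$. Thus
\[
\|r^{-\nu}\|_{L^{p'}(0,t)}\le\kappa^{-1}t^{\frac1{p'}-\nu}\le Ct^{\kappa/2},
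\]
and we apply H\"older's inequality. Continuity in time follows from the
continuity of translations in $L^p$, after extending $f$ by zero.
\end{proof}

\begin{lemma}\label{lem:trace}
For $0<t\le T$ we have
$\EE_t\hookrightarrow C([0,t];\VV^{\frac12+2\kappa})$, with norm at most $C$
if $t=T$. Moreover, $\|e^{-\cdot A}u_0\|_{\EE_T}\le C\|u_0\|_{V_p}$.
\end{lemma}

\begin{proof}
Let $v\in\EE_t$ and $w(r)=\frac rt\,v(r)$. As $w(0)=0$, we have
$w=G_A(w'+Aw)$. Lemma \ref{lem:duhamel} with $a=-\frac12-\delta_u$ therefore
bounds $w$ in $C([0,t];\VV^{\frac12+2\kappa})$. The space $\EE_t$ is invariant
under time reversal, so the same bound holds for $(1-\frac rt)v(r)$. Adding
the two proves the embedding.

Next, applying \eqref{eq:smooth} to both parts of a decomposition
$u_0=x_0+x_1$ gives
\[
|\partial_re^{-rA}u_0|_{-\frac12-\delta_u}
=|e^{-rA}u_0|_{\frac32-\delta_u}\le r^{-1}K(r,u_0).
\]
It remains to take the $L^p$ norm in $r$.
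\end{proof}

\section{Transport term}\label{sec:transport}

We check the estimate at the five corners of a pentagon of exponents and
conclude by convexity.

\begin{proof}[Proof of Proposition \ref{prop:transport}]
Let $u$ be a finite sum of eigenfunctions of $A$, and let $f,g$ be finite sums
of eigenfunctions of $L$, with complex coefficients. Since
$\operatorname{div}u=0$ and $u|_{\partial\cD}=0$,
\[
I(u,f,g):=\int_\cD(u\cdot\nabla f)\,g\,dx=-\int_\cD f\,(u\cdot\nabla g)\,dx .
\]
Put $m=\frac32+\kappa<2$. Call a pair $(a,b)$ \emph{admissible} if, for all
such $u,f,g$,
\begin{equation}\label{eq:adm}
|I(u,f,g)|\le C\,|u|_a|f|_b|g|_c,\qquad\text{where }c=m+1-a-b .
\end{equation}

\textbf{Step 1.} Five admissible pairs. The Sobolev embeddings
$H^m\hookrightarrow L^\infty\cap W^{1,3}$ and $H^1\hookrightarrow L^6$,
together with the Leibniz rule and H\"older's inequality, give
$\|vw\|_{H^1}\le C\|v\|_{H^m}\|w\|_{H^1}$. The function $u\cdot\nabla g$
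vanishes on $\partial\cD$ because $u$ does, so
$|I(u,f,g)|\le C|f|_{-1}\|u\cdot\nabla g\|_{H^1}$. This yields the last two
rows of the following table. The first three are H\"older's inequality.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
(a,b)&c&\text{bound for }|I(u,f,g)|\\ \hline
(0,1)&m&\|u\|_{L^2}\,\|\nabla f\|_{L^2}\,\|g\|_{L^\infty}\\
(m,1)&0&\|u\|_{L^\infty}\,\|\nabla f\|_{L^2}\,\|g\|_{L^2}\\
(0,0)&m+1&\|u\|_{L^2}\,\|f\|_{L^2}\,\|\nabla g\|_{L^\infty}\\
(1,-1)&m+1&C\,\|u\|_{H^1}\,|f|_{-1}\,\|\nabla g\|_{H^m}\\
(m,-1)&2&C\,\|u\|_{H^m}\,|f|_{-1}\,\|\nabla g\|_{H^1}
\end{array}
\]
Each bound is at most $C|u|_a|f|_b|g|_c$, so the five pairs are admissible.

\textbf{Step 2.} Convexity. Suppose that \eqref{eq:adm} holds for
$(a_0,b_0,c_0)$ and $(a_1,b_1,c_1)$. For $\xi\in\mathbb C$ set
$a_\xi=(1-\xi)a_0+\xi a_1$, and define $b_\xi,c_\xi$ in the same way. Given
$\vartheta\in(0,1)$, the function
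\[
F(\xi)=I\bigl(A^{(a_\vartheta-a_\xi)/2}u,\
L^{(b_\vartheta-b_\xi)/2}f,\ L^{(c_\vartheta-c_\xi)/2}g\bigr)
\]
is a finite sum of exponentials, bounded on the strip
$0\le\operatorname{Re}\xi\le1$. Imaginary powers of $A$ and $L$ preserve the
norms $|\cdot|_a$. Hence
$|F|\le C|u|_{a_\vartheta}|f|_{b_\vartheta}|g|_{c_\vartheta}$ on both edges of
the strip. By the three lines theorem the same bound holds for
$F(\vartheta)=I(u,f,g)$.

\textbf{Step 3.} Conclusion. Every point in the convex hull of the five pairs
is admissible, and this hull is
\[
\{(a,b):\ 0\le a\le m,\ \ |b|\le1,\ \ a+b\ge0\}.
\]
It contains $(\frac32-\delta_u,b)$ for $-\rho\le b\le1$, because
$\rho\le\min\{1,\frac32-\delta_u\}$. For this pair
$c=1+\delta_u+\kappa-b$, and the estimate follows by duality and density. The
identity $\langle u\cdot\nabla f,g\rangle=-\langle f,u\cdot\nabla g\rangle$
passes to the limit, since multiplication by a smooth function is bounded on
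$\HH^\rho=H_0^\rho(\cD)$.
\end{proof}

\section{Well-posedness for the coupled model with boundary noise}
\label{sec:coupled}

\begin{proof}[Proof of Proposition \ref{prop:det}]
We work with pairs $U=(u,\theta)$ in the Banach space
\[
X_t=\Bigl(L^p(0,t;\VV^{\frac32-\delta_u})\cap
C([0,t];\VV^{\frac12+2\kappa})\Bigr)\times C([0,t];\HH^{-\rho}),
\]
normed by the sum of the three norms. Define $U_*=(u_*,\theta_*)$ by
\[
\theta_*=e^{-\cdot L}\theta_0+z,\qquad
u_*=e^{-\cdot A}u_0-G_AP(\theta_*\ve).
\]
For $U_i=(u_i,\theta_i)$, $i=1,2$, define
\[
\cB(U_1,U_2)=\bigl(-G_AP(u_1\cdot\nabla u_2+\chi\ve),\ \chi\bigr),
\qquad \chi=-G_L(u_1\cdot\nabla\theta_2).
\]
Inserting the second equation of \eqref{eq:mild} into the buoyancy term of the
first shows that \eqref{eq:mild} is equivalent to
\begin{equation}\label{eq:fixed}
U=U_*+\cB(U,U).
\end{equation}

\textbf{Step 1.} The bilinear term. Proposition \ref{prop:transport}, with
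$b=-\rho$ and with $b=\frac12+2\kappa$, gives
\[
\|u_1\cdot\nabla\theta_2\|_{L^p(0,t;\HH^{-\rho-1-\delta_u-\kappa})}
+\|u_1\cdot\nabla u_2\|_{L^p(0,t;\HH^{-\frac12-\delta_u+\kappa})}
\le C\|U_1\|_{X_t}\|U_2\|_{X_t}.
\]
Lemma \ref{lem:duhamel} then bounds $\chi$ in
$C([0,t];\HH^{-\rho+\kappa})$. This space embeds in
$L^p(0,t;\HH^{-\frac12-\delta_u+\kappa})$, because
$\rho\le\frac12+\delta_u$. We can thus apply the lemma again, with
$a=-\frac12-\delta_u+\kappa$, to the first component of $\cB$. The result is
\begin{equation}\label{eq:bilinear}
\|\cB(U_1,U_2)\|_{X_t}\le Ct^{\kappa/2}\|U_1\|_{X_t}\|U_2\|_{X_t},
\qquad 0<t\le T .
\end{equation}

\textbf{Step 2.} The linear term. Since $-\frac12-3\kappa\ge-\rho+\kappa$,
estimate \eqref{eq:smooth} yields
\[
\|\theta_*\|_{C([0,T];\HH^{-\rho})}\le Cd,\qquad
|\theta_*(r)|_{-\rho+\kappa}\le Cd\,r^{-\kappa/2}.
\]
By the first bound and Lemma \ref{lem:duhamel} with $a=-\frac12-\delta_u$, the
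norm of $G_AP(\theta_*\ve)$ in $C([0,T];\VV^{\frac12+2\kappa})$ is at most
$Cd$. By the second bound and \eqref{eq:smooth},
\[
|G_AP(\theta_*\ve)(t)|_{\frac32-\delta_u}
\le Cd\int_0^t(t-r)^{-1+\kappa/2}r^{-\kappa/2}\,dr\le Cd,
\]
the integral being finite and independent of $t$. Lemma \ref{lem:trace}
controls $e^{-\cdot A}u_0$, and we obtain $\|U_*\|_{X_T}\le Cd$.

\textbf{Step 3.} Existence. By Steps 1 and 2, there is a constant $C_0\ge1$
such that $\|U_*\|_{X_T}\le C_0d$ and $\cB$ has norm at most $C_0$ on $X_T$.
Let $d\le d_0:=1/(8C_0^2)$. The map $U\mapsto U_*+\cB(U,U)$ sends the closed
ball of radius $2C_0d$ in $X_T$ into itself, and its Lipschitz constant there
is at most $4C_0^2d\le\frac12$. Its iterates starting from $0$ therefore
converge to a solution $U$ of \eqref{eq:fixed} with
$\|U\|_{X_T}\le2C_0d\le1$.

Testing the first equation of \eqref{eq:mild} against eigenfunctions of $A$
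gives
\[
\partial_tu=-Au-P(u\cdot\nabla u+\theta\ve).
\]
The right-hand side has norm at most
$C(\|U\|_{X_T}+\|U\|_{X_T}^2)\le Cd$ in
$L^p(0,T;\VV^{-\frac12-\delta_u})$. Hence $\|u\|_{\EE_T}\le Cd$. As
$\HH^{-\rho}\hookrightarrow H^{-\frac12-\delta_u}(\cD)$, this proves (i).

\textbf{Step 4.} Uniqueness. Let $U_1,U_2$ be two solutions as in (ii). They
belong to $X_t$ by Lemma \ref{lem:trace}, and their difference $Y=U_1-U_2$
satisfies
\[
Y=\cB(Y,U_1)+\cB(U_2,Y),\qquad Y(0)=0 .
\]
Let $t_0$ be the largest time such that $Y=0$ on $[0,t_0]$, and suppose that
$t_0<t$. All integrands on the right-hand side vanish on $[0,t_0]$. So for
$0<h\le t-t_0$ we may apply \eqref{eq:bilinear} on $[t_0,t_0+h]$, and get
\[
\|Y\|_{X_{t_0+h}}\le
Ch^{\kappa/2}\bigl(\|U_1\|_{X_t}+\|U_2\|_{X_t}\bigr)\|Y\|_{X_{t_0+h}} .
\]
For small $h$ this forces $Y=0$ on $[0,t_0+h]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
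Let $C_1\ge1$ bound the norm of the embedding \eqref{eq:data}. With $d_0,M$
from Proposition \ref{prop:det}, set $\eta=Md_0$,
$\widetilde M=\max\{2,C_1M\}$, and
\[
\tau^\eps=T\wedge\inf\Bigl\{t\in[0,T]:\
|Z^\eps_t|_{-\frac12-3\kappa}\ge\frac{\eta}{8\widetilde M}\Bigr\},
\qquad\inf\emptyset=\infty .
\]
This is a stopping time, because $Z^\eps$ is continuous and adapted. Markov's
inequality and Proposition \ref{prop:noise} give
\[
\mathbb P(\tau^\eps<T)\le
\frac{64\widetilde M^2}{\eta^2}\,C(\delta_\theta,T)\,\eps S .
\]

For each $\omega$, take $z=Z^\eps_{\cdot\wedge\tau^\eps}(\omega)$. Then
$d\le C_1\eta/(8\widetilde M)\le d_0$. Proposition \ref{prop:det}(i) provides
a solution $(u^\eps,\theta^\eps)$ of \eqref{eq:mild} on $[0,T]$ whose two
norms are at most $Md_0=\eta$. On $[0,\tau^\eps]$ we have $z=Z^\eps$, so the
required equations hold there. Uniqueness is Proposition \ref{prop:det}(ii),
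applied path by path.

It remains to check measurability. The restriction to $[0,t]$ of each iterate
in Step 3 is a continuous $X_t$-valued function of $z|_{[0,t]}$, and is
therefore $\mathcal F_t$-measurable. So the limit $(u^\eps,\theta^\eps)$ is
adapted and continuous in $\VV^{\frac12+2\kappa}\times\HH^{-\rho}$. The
partial sums of the eigenfunction expansion of $u^\eps$ are then progressively
measurable in $\VV^{\frac32-\delta_u}$. They converge in that space exactly
when $u^\eps_t$ belongs to it, which for every $\omega$ is the case at almost
every $t$. Their limit, set to zero elsewhere, is the required progressively
measurable representative of $u^\eps$.
\end{proof}

\begin{remark}\label{rem:class}
For uniqueness it is enough to assume that
$\theta\in L^{p'}(0,\tau;\HH^{-\rho})$. When $\delta_u\ge\frac12$, this space
is the dual of $L^p(0,\tau;\HH^{\frac32-\delta_u})$, so it is the natural
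condition for pairing $\theta$ with the velocity. Indeed, suppose that
$u\in\EE_t$ and $\theta\in L^q(0,t;\HH^{-\rho})$, $q\ge p'$, solve
\eqref{eq:mild}. The kernel $r^{-(1+\delta_u+\kappa)/2}$ lies in $L^k(0,t)$
for $\frac1k=\frac1{p'}-\kappa$. Proposition \ref{prop:transport} and Young's
inequality, applied to the equation for $\theta$, therefore improve $\frac1q$
to $\max\{\frac1q-\kappa,0\}$. After finitely many steps $\theta$ is bounded
in $\HH^{-\rho}$, and then it is continuous by Lemma \ref{lem:duhamel}.
\end{remark}

\end{document}
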